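\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CPCPB}{\C P^2 \# \overline{\C P^2}}

\title[The stable diffeomorphism group]{The stable diffeomorphism group of simply connected 4-manifolds}
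\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the diffeomorphism group of a smooth compact simply connected 4--manifold bounded by 3--spheres, stabilized by connected sum with $\CPCPB$ or with $S^2\times S^2$. Its group of components is known to be the automorphism group of the stable intersection form. We compute all of its higher homotopy groups rationally. Up to a few explicit extra terms they are the graded pieces of a quadratic Lie algebra generated by the cubic forms on second cohomology. We also compute the rational homology of the classifying space of the identity component. The geometric input is that Wall's diffeomorphisms, obtained by dragging a circle around a surface, act unipotently on homotopy groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth compact simply connected oriented 4--manifold bounded by 3--spheres. Giansiracusa \cite{Gi} proved that after infinitely many connected sums with $\CPCPB$ the mapping class group of $M$ becomes the automorphism group of the intersection form. This determines $\pi_0$ of the stable diffeomorphism group. In this paper we determine $\pi_k\otimes\Q$ for every $k\geq 1$.

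For surfaces the corresponding groups are zero, and all of the complexity lies in the Torelli group. In dimension 4 the stable Torelli group is zero, and we find that every higher homotopy group has infinite rank. These groups are nevertheless built from the intersection form by tensor operations. For example, a loop of diffeomorphisms defines a 6--manifold fibred over $S^2$. The loop has finite order after stabilization exactly when the cubic form and the Pontryagin class of this 6--manifold vanish on the classes coming from the fibre.

In dimensions $2n\geq 6$ calculations of this kind rest on the convergence of embedding calculus for $n$--handles. In dimension 4 these handles have codimension 2, and that method is not available. We use embedding calculus only for a circle. This controls the action of certain unipotent mapping classes, and the arithmetic of orthogonal groups then controls the action of the whole group.

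\section{Overview and statement of results}

Until section \ref{boundary-section} we assume that $\partial M=S^3$. Diffeomorphisms are the identity near the boundary, and (co)homology has rational coefficients unless others are shown. Let $X$ be either $\CPCPB$ or $S^2\times S^2$, with two open discs removed, and let $M_n$ be the result of gluing $n$ copies of $X$ in succession to $M$. The \emph{stable diffeomorphism group} is the homotopy colimit
\[
\cD=\cD(M):=\operatorname*{hocolim}_n \Diff(M_n).
\]
Put $A_n=H_2(M_n;\Z)$, $V_n=A_n\otimes\Q$ and $V=\bigcup V_n$, and write $x\cdot y$ for the intersection form. For every choice of $M$ and $X$ the quadratic space $V$ is a countable sum of hyperbolic planes. Let $G=\colim_n O(A_n)$. Our starting point is the following.

\begin{theorem}[\cite{Gi}, \cite{Sa}, \cite{OP}]\label{pi0}
The action on homology induces an isomorphism $\pi_0\cD\cong G$.
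\end{theorem}

The case of $\CPCPB$ is the main theorem of \cite{Gi}. The case of $S^2\times S^2$ is contained in work of Saeki, which Orson and Powell extended to arbitrary boundary. These results use Quinn's stable isotopy theorem \cite{Quinn}, whose proof was corrected in \cite{GGHKP}.

By Theorem \ref{pi0}, conjugation makes each $\pi_k\cD$ a $G$--module. To describe it, let $S^3V\subset V^{\otimes 3}$ be the space of symmetric tensors. For $\alpha,\beta\in S^3V$ let $\alpha\bullet\beta\in V^{\otimes4}$ be the contraction of the last factor of $\alpha$ with the first factor of $\beta$. Let $\LL(S^3V)$ be the free graded Lie algebra on $S^3V$ placed in degree 1. On its degree 2 part define the \emph{associator}
\[
\mathrm{as}[\alpha,\beta]=\bigl(1-(23)\bigr)(\alpha\bullet\beta+\beta\bullet\alpha)\in V^{\otimes 4},
\]
where $(23)$ exchanges the middle factors. Thus $\mathrm{as}[\alpha,\alpha]=0$ exactly when the commutative product on $V$ defined by $\alpha$ is associative. Set
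\[
\fg(V)=\bigoplus_{k\geq1}\fg_k(V):=\LL(S^3V)/(\ker \mathrm{as}).
\]
Our main result is the following.

\begin{theorem}\label{main}
As $G$--modules, the rational homotopy groups of $\cD$ are as follows.
\begin{enumerate}
\item[$(i)$] $\pi_1\cD\otimes\Q\cong S^3V\oplus V$.
\item[$(ii)$] If $k\geq2$ and $k\not\equiv2 \pmod 4$ then $\pi_k\cD\otimes\Q\cong\fg_k(V)$.
\item[$(iii)$] If $k\equiv 2\pmod 4$ then there is an exact sequence
\[
0\to\fg_k(V)\to\pi_k\cD\otimes\Q\to\Q\to0,
\]
which splits when $k=2$.
\end{enumerate}
For $k\geq3$ the submodule $\fg_k(V)$ is the span of the $k$--fold Samelson products of loops. Every $\fg_k(V)$ is infinite dimensional.
\end{theorem}

\begin{corollary}\label{consequences}
\begin{enumerate}
\item[$(i)$] Let $\gamma\in\pi_1\Diff(M)$, and let $E\to S^2$ be the associated bundle with its fibres closed up by a trivial disc bundle. Then $\gamma$ has finite order in some $\pi_1\Diff(M_n)$ if and only if $xyz=0$ and $p_1(E)x=0$ for all $x,y,z\in H^2(E)$ vanishing on the disc bundle.
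\item[$(ii)$] For every $k\geq1$ the image of $\pi_k\Diff(M)\to\pi_k\cD$ has finite rank.
\item[$(iii)$] If $M=D^4$ and $k$ is odd then this image is a torsion group.
\end{enumerate}
\end{corollary}

Before stabilization these homotopy groups can have infinite rank \cite{AR}, and those of $\Diff(D^4)$ contain the classes found by Watanabe \cite{Wat}, among them a loop of infinite order.

We deduce Theorem \ref{main} from a homology calculation. Let $F_n$ be the classifying space of the group of diffeomorphisms of $M_n$ that act trivially on $A_n$, and let $F=\operatorname{hocolim}F_n$. By Theorem \ref{pi0}, $F$ is the universal cover of $B\cD$, so $\pi_{k+1}F=\pi_k\cD$ for $k\geq1$.

For a finite dimensional nondegenerate rational quadratic space $U$, with dual bases $h_i$ and $h^i$, put
\[
S(U)=\Q[e,p]\otimes\Sym(U),\qquad |e|=|p|=4,\quad |x|=2 \text{ for } x\in U.
\]
Here $e$ and $p$ stand for the Euler and first Pontryagin classes. Let $R(U)$ be the polynomial algebra on symbols $\kappa(c)$ of degree $|c|-4$, linear in $c\in S(U)^{>4}$. Let $\cP(U)$ be its quotient by the relations
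\begin{align}
\kappa(cc')&=\sum\nolimits_i\kappa(ch_i)\,\kappa(c'h^i) && (|c|,|c'|\geq4),\label{R1}\\
\kappa(ce)&=\sum\nolimits_i\kappa(ch_ih^i) && (|c|\geq2).\label{R2}
\end{align}
Finally let $\cQ(U)=\cP(U)/(\kappa(L_2),\kappa(L_3),\dots)$, where $L_i\in\Q[p,e^2]$ is the Hirzebruch class of an oriented bundle of rank 4. An isometric inclusion $U\subset U'$ induces, by orthogonal projection, maps $\cP(U')\to\cP(U)$ and $\cQ(U')\to\cQ(U)$. A star will denote the graded dual.

\begin{theorem}\label{homology}
The twisted Miller--Morita--Mumford classes induce a $G$--equivariant isomorphism of coalgebras
\[
H_*(F)\cong\colim_n\cQ(V_n)^*.
\]
\end{theorem}

Both theorems depend on a finiteness property, which holds integrally.

\begin{theorem}\label{finite}
For all $k\geq1$ and $n\geq 0$, the orbit of any element of $\pi_k\cD$ under the subgroup $O(H_2(X^n;\Z))$ of $G$ spans a finitely generated abelian group.
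\end{theorem}

Let us place these results among earlier work. Galatius and Randal-Williams \cite{GRW} determined the homology of $B\cD$, also in the presence of tangential structures. Since $B\cD$ is far from nilpotent, this does not by itself determine its homotopy groups or the homology of $F$. Fu and Wu \cite{FW} recently computed the stable rational cohomology of the block diffeomorphism groups of connected sums of $S^2\times S^2$. As far as we know, $\pi_k\cD\otimes\Q$ had not been determined for any $k\geq1$.

The analogue of Theorem \ref{homology} for $\#^gS^n\times S^n$ with $2n\geq6$ is due to Kupers and Randal-Williams \cite{KR1,KR2}, and we follow their plan in several respects. The use of an Eilenberg--Mac\,Lane factor in the tangential structure is theirs, as is the general form of relations \eqref{R1} and \eqref{R2}, which go back to Kawazumi and Morita \cite{KM}. The spectral sequence argument of Proposition \ref{invariants} goes back to Ebert and Randal-Williams \cite{ER}. The passage to homotopy groups follows \cite{KR3} and uses the Koszulness theorem proved there and in \cite{FNW}. For surfaces, Gaifullin \cite{Ga} recently obtained the analogue of Theorem \ref{homology} by combining a unipotence theorem with Tavgen's bounded generation theorem, and the proof of Theorem \ref{finite} has the same two steps. The diffeomorphisms we use are Wall's \cite{Wall}, and embedding calculus for circles in 4--manifolds was applied to diffeomorphism groups by Budney and Gabai \cite{BG}. The new ingredients are the unipotence argument of section \ref{eichler-section} and a form of the calculation that needs neither finite type nor a stable range. The latter matters because homological stability fails in dimension 4 \cite{KL}.

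We do not determine the torsion in $\pi_k\cD$ for $k\geq1$, nor whether the sequence in Theorem \ref{main}$(iii)$ splits equivariantly for $k\geq6$.

\subsection*{Organization of the paper}
Section \ref{eichler-section} proves Theorem \ref{finite}, and section \ref{tame-section} draws its consequences for group homology. Section \ref{algebra-section} studies the algebras $\cP(U)$. Theorem \ref{homology} is proved in section \ref{homology-section}, and Theorem \ref{main} and its corollary in section \ref{homotopy-section}. Section \ref{boundary-section} treats several boundary spheres.

\section{Eichler transformations}\label{eichler-section}

The goal of this section is Theorem \ref{finite}. For $m\leq n$ put
\[
G(m,n)=O(A_n\cap A_m^\perp),\qquad G(m)=\bigcup\nolimits_nG(m,n).
\]
Thus $G(m)$ is the pointwise stabilizer of $A_m$ in $G$. The lattice $A_n\cap A_m^\perp=H_2(X^{n-m};\Z)$ is unimodular of signature $(n-m,n-m)$. We use two facts from \cite{Wall}.
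\begin{itemize}
\item[(W1)] As closed manifolds, $X\#X\cong X\#(S^2\times S^2)$. Hence the inclusion $M_n\subset M_{n+g+1}$ extends to an embedding of $M_n\#g(S^2\times S^2)$.
\item[(W2)] Every element of $G(m)$ is induced by a diffeomorphism supported in $M_n-M_m$, for some $n$.
\end{itemize}
Diffeomorphisms with disjoint supports commute. So by (W2), $G(m)$ fixes every element of $\pi_k\cD$ or $H_*(F)$ that comes from $M_m$.

For vectors $u,w$ with $u\cdot u=u\cdot w=w\cdot w=0$, the \emph{Eichler transformation} is the isometry
\[
E(u,w)(v)=v+(v\cdot u)w-(v\cdot w)u.
\]
It satisfies $E(u,w)^d=E(u,dw)=E(du,w)$.

\begin{lemma}\label{nilpotent}
Let $N$ be a compact simply connected 4--manifold. At every base point, the fundamental group of $\Emb(S^1\times D^3,\operatorname{int}N)$ acts nilpotently on $\pi_j$ for each $j\geq2$.
\end{lemma}

\begin{proof}
Call a space \emph{good} if it has this property. A homotopy pullback $Z$ of good spaces $Z_1\to Z_0\leftarrow Z_2$ is good, because the exact sequence
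\[
\pi_{j+1}Z_0\to\pi_jZ\to\pi_jZ_1\oplus\pi_jZ_2
\]
is $\pi_1Z$--equivariant.

Choose disjoint intervals $J_1,\dots,J_r\subset S^1$. For $T\subset\{1,\dots,r\}$ let $Z_T$ be the space of embeddings of $(S^1-\bigcup_{i\in T}\operatorname{int}J_i)\times D^3$ in $\operatorname{int}N$. Each $J_i\times D^3$ is a 1--handle. The multiple disjunction theorem of Goodwillie and Klein \cite[Theorem C]{GK} says that the cube obtained by removing $r\geq2$ such handles in ambient dimension 4 is $(r-1)$--cartesian. That is, the map
\[
Z_\emptyset\longrightarrow\operatorname*{holim}_{T\neq\emptyset}Z_T
\]
is $(r-1)$--connected.

For $T\neq\emptyset$ the manifold being embedded is a union of $|T|$ discs. Each component of $Z_T$ is therefore equivalent to a principal $SO(4)^{|T|}$--bundle over the ordered configuration space of $N$, which is simply connected. The fundamental group of such a bundle comes from the structure group and acts trivially on all homotopy groups. So $Z_T$ is good, and so is the homotopy limit, being an iterated homotopy pullback. Now take $r>j+1$.
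\end{proof}

\begin{lemma}\label{fresh}
Let $k\geq 1$ and let $x\in\pi_k\cD$ come from $M_n$. There is a hyperbolic pair $a,b\in A_{n+2}\cap A_n^\perp$ such that, for every isotropic $u\in A_n$, the class $x$ is annihilated by a power of $E(a,u)-1$ and by a power of $E(b,u)-1$.
\end{lemma}

\begin{proof}
Let $N$ be $M_n$ with an external collar attached. Let $c$ be a standard embedding of $S^1\times D^3$ in this collar, and let $Y\supset M_n$ be the closed complement of its image. We frame $c$ so that $Y\cup(D^2\times S^2)=M_n\#(S^2\times S^2)$, and we regard this manifold as lying in $M_{n+2}$ by (W1). Let $a,b$ be the classes of the two factors of $S^2\times S^2$, with $a$ the meridian sphere of $c$. Then
\[
H_2(Y;\Z)=A_n\oplus\Z a,
\]
which is the orthogonal complement of $a$ in $A_n\oplus\Z a\oplus\Z b$.

Isotopy extension gives a fibration sequence
\[
Z\xrightarrow{\ \iota\ }B\Diff(Y)\xrightarrow{\ \rho\ }B\Diff(N),
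\]
where $Z$ is a union of components of $\Emb(S^1\times D^3,\operatorname{int}N)$ and is based at $c$. Let $\gamma\in\pi_1Z$, $t=\iota_*\gamma$ and $y\in\pi_{k+1}B\Diff(Y)$. Since $\rho_*t=1$, we have $(t-1)y=\iota_*z$ for some $z\in\pi_{k+1}Z$. Thus
\[
(t-1)^{d+1}y=\iota_*\bigl((\gamma-1)^dz\bigr),
\]
which vanishes for large $d$ by Lemma \ref{nilpotent}. The class $x$ comes from $\Diff(Y)$, so it is annihilated by a power of $t-1$.

It remains to choose $\gamma$, which we do as in \cite{Wall}. Take a loop of maps $S^1\to N$, based at the core of $c$, that sweeps out a torus in the class $u$. By general position it may be taken to be a loop of embeddings. The normal bundles of the circles form an oriented bundle of rank 3 over the torus, with $w_2=u\cdot u=0$ modulo 2. This bundle is trivial, and the given framing of the initial circle extends over the torus because the torus retracts onto that circle. We obtain $\gamma\in\pi_1Z$.

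Let $\psi_s$ be an ambient isotopy of $N$ with $\psi_sc=\gamma(s)$, so that $\psi_1$ represents $t^{\pm1}$. If $\Sigma\subset M_n$ is a surface in the class $v$, then the track $\psi_s^{-1}(\Sigma)$ meets the core of $c$ algebraically $\pm v\cdot u$ times, with a sign independent of $v$. Hence $t$ acts on $H_2(Y;\Z)$ by $v\mapsto v\pm(v\cdot u)a$ and $a\mapsto a$. An isometry of $A_n\oplus\Z a\oplus\Z b$ that is the identity on $a^\perp$ sends $b$ to an isotropic vector $b+\ell a$, and so is the identity. Therefore $t$ maps to $E(a,u)^{\pm1}$ in $G$.

This proves the claim for $a$. The isometry exchanging $a$ and $b$ lies in $G(n)$, so it fixes $x$, and it conjugates $E(a,u)$ to $E(b,u)$.
\end{proof}

In Lemma \ref{fresh} one of the two vectors has to lie in a new summand. A commutator identity removes this restriction. Say that $t\in G$ is \emph{locally finite} if $\Z[t^{\pm1}]x$ is a finitely generated abelian group for every $x\in\pi_k\cD$. If a nonzero power of $t$ is locally finite then so is $t$.

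\begin{lemma}\label{heisenberg}
Every $E(u,w)$ with $u,w\in\bigcup A_n$ is locally finite.
\end{lemma}

\begin{proof}
Given $x$, choose $n$ so that $x$, $u$ and $w$ come from $M_n$, and take $a,b$ as in Lemma \ref{fresh}. Put $P=E(a,u)$, $Q=E(b,w)$ and $T=E(u,w)$. Direct calculation shows that $T$ commutes with $P$ and $Q$, and that $PQ=TQP$. Choose $d\geq1$ with $(P-1)^dx=(Q-1)^dx=0$.

From $(P-T^j)Q^j=T^jQ^j(P-1)$ we get $(P-T^j)^dQ^jx=0$. The equation $(Q-1)^dx=0$ expresses $x$ as an integral combination of $Qx,\dots,Q^dx$. So the annihilator of $x$ in the commutative ring $\Z[P,T]$ contains both
\[
(P-1)^d\qquad\text{and}\qquad\prod_{j=1}^d(P-T^j)^d.
\]
Its radical then contains $\prod_{j=1}^d(1-T^j)$. Hence $x$ is annihilated by a polynomial in $T$ whose leading and constant coefficients are $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume $n\geq4$. Let $\Lambda=H_2(X^n;\Z)$ and choose a hyperbolic basis of $\Lambda_\Q$. Tavgen's theorem \cite{Ta} says that the group of integer points of a simply connected Chevalley group of irreducible type and rank at least 2 is a finite product of cyclic groups generated by root elements. For type $D_n$, its image in $SO(\Lambda_\Q)$ is a group
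\[
\Delta=\langle t_1\rangle\cdots\langle t_s\rangle
\]
commensurable with $O(\Lambda)$, where each $t_i$ is an Eichler transformation with rational vectors.

Choose a normal subgroup $\Delta'$ of finite index in $\Delta$ and contained in $O(\Lambda)$, and choose $d$ with all $t_i^d\in\Delta'$. In a product $\prod t_i^{r_i+dq_i}$ with $0\leq r_i<d$, move the factors $t_i^{r_i}$ to the left. This shows that $\Delta'$, and hence $O(\Lambda)$, is a finite union of sets
\[
g\langle t_1'\rangle\cdots\langle t_s'\rangle,
\]
where $g\in O(\Lambda)$ and $t_i'\in\Delta'$ is conjugate to $t_i^d$ in $\Delta$. Some power of $t_i'$ is an Eichler transformation with integral vectors, so $t_i'$ is locally finite by Lemma \ref{heisenberg}. Applying this to $t_s',\dots,t_1'$ in turn proves the theorem.
\end{proof}

\section{Tame representations}\label{tame-section}

In this section we show that the modules of interest are detected by their coinvariants.

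\begin{definition}
A $\Q[G]$--module is \emph{tame} if every vector is fixed by some $G(m)$ and spans a finite dimensional representation of every $G(0,n)$.
\end{definition}

Subquotients, direct sums and tensor products of tame modules are tame, and $V$ is tame.

\begin{lemma}\label{F-tame}
The modules $\pi_k\cD\otimes\Q$, for $k\geq1$, and $H_q(F)$ are tame.
\end{lemma}

\begin{proof}
The first condition follows from (W2). For homotopy groups the second is Theorem \ref{finite}. The second condition is preserved by subquotients, sums and tensor products. It is also preserved by extensions, because $G(0,n)$ is finitely generated. The rational homology of $K(\pi,j)$ is the free graded commutative algebra on $\pi\otimes\Q$ in degree $j$. The Serre spectral sequences of the functorial Postnikov tower of the simply connected space $F$ now give the second condition for $H_q(F)$.
\end{proof}

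Let $\Lambda$ be a unimodular lattice of signature $(r,r)$ with $r\geq4$. Its tautological flat bundle splits into positive and negative definite parts $\xi^\pm$. Write $\sigma_i\in H^{4i}(O(\Lambda))$ for the components of the Chern character of $(\xi^+-\xi^-)\otimes\C$. We recall two theorems.

\begin{theorem}[Superrigidity; \cite{Ma}, {\cite[\S1.3]{Se}}]\label{rigid}
A finite dimensional representation over $\Q$ of an arithmetic subgroup of $\Spin(\Lambda_\Q)$ agrees with an algebraic representation on a subgroup of finite index.
\end{theorem}

\begin{theorem}[\cite{Bo}, \cite{Ts}]\label{borel}
Let $\Gamma\subset O(\Lambda)\cap SO(\Lambda_\Q)$ have finite index. In degrees at most $r-2$ we have $H^*(\Gamma)=\Q[\sigma_1,\sigma_2,\dots]$, and $H^*(\Gamma;W)=0$ for every nontrivial irreducible algebraic representation $W$ of $SO(\Lambda_\Q)$.
\end{theorem}

The $\sigma_i$ are defined on all of $O(\Lambda)$. By transfer, $H^*(O(\Lambda))\to H^*(\Gamma)$ is therefore an isomorphism in this range, and $H^*(G(m))=\Q[\sigma_1,\sigma_2,\dots]$.

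\begin{proposition}\label{tame}
Let $W$ be tame and let $m\geq0$.
\begin{enumerate}
\item[$(i)$] The map $W^{G(m)}\to W_{G(m)}$ is injective. Hence $W=0$ if $W_{G(m)}=0$ for all $m$.
\item[$(ii)$] The functor $W\mapsto W_{G(m)}$ is exact on tame modules.
\item[$(iii)$] The map $W\to W_{G(m)}$ induces an isomorphism on $H_*(G(m);-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n\geq m+4$ the module $W$ is a sum of finite dimensional representations of $G(m,n)$. These are semisimple on a subgroup of finite index by Theorem \ref{rigid}, and hence are semisimple. So the injectivity in $(i)$ and the exactness in $(ii)$ hold for $G(m,n)$, and they pass to the colimit over $n$. The last sentence of $(i)$ follows because every vector is fixed by some $G(m)$.

For $(iii)$, let $W_n$ be the $G(m,n)$--submodule generated by $W^{G(n-4)}$. Then $W=\bigcup W_n$, and
\[
H_j(G(m);W)=\colim_nH_j(G(m,n);W_n).
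\]
It suffices to prove the claim in degrees $j\leq n-m-2$ for $G(m,n)$ acting on the module $W'$ generated by a single $x\in W^{G(n-4)}$.

Put $\Lambda=A_n\cap A_m^\perp$, and let $\rho$ be the algebraic representation of $\Spin(\Lambda_\Q)$ on $W'$ given by Theorem \ref{rigid}. By Zariski density, $x$ is fixed under $\rho$ by the spin group of $V_n\cap V_{n-4}^\perp$. This group contains the kernel of $\Spin(\Lambda_\Q)\to SO(\Lambda_\Q)$. The same reasoning applies to each translate of $x$, so $\rho$ factors through $SO(\Lambda_\Q)$.

Choose a normal subgroup $\Gamma$ of finite index in $G(m,n)$, contained in $SO(\Lambda_\Q)$, on which the action is given by $\rho$. In our range of degrees Theorem \ref{borel} gives $H_j(\Gamma;W')=H_j(\Gamma)\otimes W'_\Gamma$. The finite group $G(m,n)/\Gamma$ acts trivially on $H_j(\Gamma)$, and taking its coinvariants proves the claim.
\end{proof}

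\section{The algebras of characteristic classes}\label{algebra-section}

We now compute the coinvariants of the tame coalgebras
\[
C'=\colim_n\cP(V_n)^*,\qquad C=\colim_n\cQ(V_n)^*.
\]
We begin with a smaller presentation of $\cP(U)$. Let $\cE(U)$ be the commutative algebra generated by symbols $\mu(x,y,z)$ of degree 2, symmetric and trilinear in $x,y,z\in U$, subject to
\begin{equation}\label{IH}
\sum\nolimits_i\mu(x,y,h_i)\mu(h^i,z,w)=\sum\nolimits_i\mu(x,z,h_i)\mu(h^i,y,w).
\end{equation}
A homomorphism from $\cE(U)$ to a commutative $\Q$--algebra $B$ is the same as a commutative associative product $*$ on $U\otimes B$, not necessarily unital, with $(x*y)\cdot z=x\cdot(y*z)$. The correspondence is $\mu(x,y,z)=(x*y)\cdot z$.

\begin{lemma}\label{presentation}
There is a natural isomorphism $\cP(U)\cong\cE(U)\otimes\Sym(U)$ under which $\kappa(xyz)=\mu(x,y,z)$ and the classes $\kappa(px)$ generate the second factor.
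\end{lemma}

\begin{proof}
Suppose given a product $*$ as above and a vector $\mathbf p\in U\otimes B$. Put $\mathbf e=\sum h_i*h^i$. For $c\in S(U)^{>0}$ let $[c]\in U\otimes B$ be the result of substituting $\mathbf e,\mathbf p$ for $e,p$ and multiplying with $*$. Every monomial of degree greater than 4 is a product $c'c''$ of monomials of positive degree, and we set
\begin{equation}\label{evaluate}
\kappa(c'c'')=[c']\cdot[c''].
\end{equation}
This does not depend on the factorization, and \eqref{R1} and \eqref{R2} hold by inspection.

Conversely, a solution of \eqref{R1} and \eqref{R2} defines $*$ and $\mathbf p$ by $(x*y)\cdot z=\kappa(xyz)$ and $\mathbf p\cdot x=\kappa(px)$. Equation \eqref{IH} holds because both sides equal $\kappa(xyzw)$.

To see that the constructions are inverse, it is enough that the $\kappa(xyz)$ and $\kappa(px)$ generate $\cP(U)$. Relation \eqref{R2} expresses $\kappa(ex)$ in terms of them. A monomial of degree at least 8 is a product of two monomials of degree at least 4, so \eqref{R1} expresses its symbol in terms of symbols of lower degree.
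\end{proof}

\begin{lemma}\label{FFT}
In each degree, the map $R(V_m)\to\cP(V_n)^{G(m,n)}$ is an isomorphism for all large $n$. Hence $C'_{G(m)}\cong R(V_m)^*$.
\end{lemma}

\begin{proof}
Let $U'=V_n\cap V_m^\perp$. For large $n$ the group $G(m,n)$ is Zariski dense in $O(U')$, so every invariant lifts to an $O(U')$--invariant of $R(V_n)$. By the first fundamental theorem of invariant theory, such invariants are spanned by the following expressions: take a product of symbols $\kappa(c\,y_1\cdots y_s)$ with $c\in S(V_m)$, group all the $y$'s into pairs, and let each pair run over dual bases of $U'$. A sum over dual bases of $U'$ is the sum for $V_n$ minus the sum for $V_m$. The sum for $V_n$ is removed by \eqref{R1} if the pair lies in two different symbols, and by \eqref{R2} if it lies in one. Induction on the number of pairs proves surjectivity.

For injectivity in degrees at most $q$ we exhibit enough complex points of $\cP(V_n)$. Let $N=\dim V_n$, and take points
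\[
z_j=(t_j,p_j,\xi_j)\in\C^\times\times\C\times(V_m\otimes\C)^*,\qquad 1\leq j\leq N.
\]
Give $\C^N$ the coordinatewise product, the form $v\cdot w=\sum v_jw_j/t_j$ and the vector $\mathbf p=(p_j)$. Then $\mathbf e=(t_j)$. Suppose that the map $V_m\otimes\C\to\C^N$, $x\mapsto(\xi_j(x))$, preserves the forms. By Witt's theorem it extends to an isometry $V_n\otimes\C\cong\C^N$. Lemma \ref{presentation} then gives a point of $\cP(V_n)$ at which
\begin{equation}\label{powersum}
\kappa(c)=\sum_jc(z_j)/t_j\qquad\text{for }c\in S(V_m)^{>4},
\end{equation}
where $c(z)$ is evaluation at $e=t$, $p=p$ and $x=\xi(x)$. The condition on the forms says that the right side of \eqref{powersum} equals $x\cdot y$ when $c=xy$.

Let $c$ run over a basis of $\Sym^2V_m\oplus\bigoplus_{4<d\leq q+4}S(V_m)^d$, and let $D$ be the number of basis elements. The functions $c(z)/t$ and the constant $1=e(z)/t$ are linearly independent. So the tangent vectors to the map $z\mapsto(c(z)/t)_c$ span $\C^D$, and the sums of $D$ values of this map contain a dense Zariski open set. Two translates of such a set, or of its negative, always meet. Thus for $N\geq2D$ every vector of $\C^D$ is a sum of $N$ values. We can therefore meet the condition on the forms and give the generators of $R(V_m)$ of degree at most $q$ arbitrary values.
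\end{proof}

Let $\bar R(V_m)=R(V_m)/(\kappa(L_2),\kappa(L_3),\dots)$. The $L_i$ are nonzero and have distinct degrees, so the $\kappa(L_i)$ are part of a set of polynomial generators of $R(V_m)$. Form the Koszul complex
\[
\mathcal K(U)=\cP(U)\otimes\textstyle\bigwedge[\tau_1,\tau_2,\dots],\qquad|\tau_i|=4i-1,\quad d\tau_i=\kappa(L_{i+1}),
\]
and put $K=\colim_n\mathcal K(V_n)^*$.

\begin{lemma}\label{regular}
The inclusion $C\to K$ is a quasi-isomorphism of differential graded coalgebras, and $C_{G(m)}\cong\bar R(V_m)^*$.
\end{lemma}

\begin{proof}
The part of $H_*(K)$ involving no $\tau$'s is $C$. By Lemma \ref{FFT}, $K_{G(m)}$ is dual to the Koszul complex of the regular sequence $\kappa(L_2),\kappa(L_3),\dots$ in $R(V_m)$. Its homology is $\bar R(V_m)^*$, with no $\tau$'s. Now apply parts $(ii)$ and $(i)$ of Proposition \ref{tame}.
\end{proof}

\section{The proof of Theorem \ref{homology}}\label{homology-section}

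We construct a map $H_*(F)\to C$ and check that it is an isomorphism on all coinvariants.

Let $N$ be a compact simply connected oriented 4--manifold bounded by $S^3$. Consider an $N$--bundle over a connected base $B$, with trivialized boundary. Close it up with $B\times D^4$ to obtain $\pi\colon E\to B$, with a section $s$ through the centre of the disc. Identify $H_2(N)$ with $H^2(N,\partial N)$ by duality. Since $H^j(N,\partial N)=0$ for $j<2$, the Serre spectral sequence shows that each monodromy invariant $x\in H_2(N)$ extends uniquely to a class $x\in H^2(E)$ with $s^*x=0$. Let $e$ and $p$ be the Euler and first Pontryagin classes of the vertical tangent bundle. They also lie in $\ker s^*$. If $U\subset H_2(N)$ is fixed by the monodromy, we obtain a homomorphism
\[
R(U)\to H^*(B),\qquad\kappa(c)\mapsto\pi_!(c).
\]
Fibre integration of such monomials is additive under fibrewise connected sum, and a product bundle contributes nothing in positive degrees. So these classes are compatible with stabilization and with orthogonal projection.

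We also need the family signature theorem \cite{At}. It says that $\pi_!(L_{i+1})$ is a nonzero multiple of the class $\sigma_i$ of the flat bundle formed by $H^2$ of the fibres.

\begin{lemma}\label{relations}
The homomorphism $R(V_n)\to H^*(F_n)$ factors through $\cQ(V_n)$.
\end{lemma}

\begin{proof}
Let $\omega=s_!(1)\in H^4(E)$. Then $\pi_!\omega=1$ and $\omega y=s_!(s^*y)$. Also $s^*\omega=0$, as the section has trivial normal bundle. By Leray--Hirsch, $H^*(E)$ is free over $H^*(F_n)$ on $(1,h_i,\omega)$. The dual basis for the pairing $\pi_!(yz)$ is $(\omega,h^i,1)$. For $y,z\in\ker s^*$ this gives
\[
\pi_!(yz)=\sum\nolimits_i\pi_!(yh_i)\,\pi_!(zh^i),
\]
which is \eqref{R1}. The Euler class is the restriction to the fibrewise diagonal of its own dual class, so $e=2\omega+\sum h_ih^i$. Multiplying by $y\in\ker s^*$ and integrating gives \eqref{R2}. Finally $\kappa(L_{i+1})=0$ for $i\geq1$ because the monodromy is trivial.
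\end{proof}

Dualizing and passing to the colimit gives a $G$--equivariant map of coalgebras
\[
\Phi\colon H_*(F)\to C.
\]

For $N\supset M_m$, let $\Diff(N;m)$ be the group of diffeomorphisms fixing $A_m$ pointwise. Put $\cD(m)=\operatorname{hocolim}_n\Diff(M_n;m)$. By Theorem \ref{pi0} there is a fibration
\begin{equation}\label{fibration}
F\to B\cD(m)\to BG(m).
\end{equation}

The homology of the total space comes from the following theorem. For $\theta\colon B\to BO(4)$ with $B$ connected, a $\theta$--structure on $N$ is a lift of its Gauss map to $B$.

\begin{theorem}[{\cite[Theorem 1.5]{GRW}}]\label{grw}
Let $N$ be a compact 4--manifold with nonempty boundary and with a $\theta$--structure for which $N\to B$ is 2--connected. Extend it over $N\#g(S^2\times S^2)$ by the admissible structure on the new summands. Let $\mathcal M_g$ be the corresponding component of the moduli space of $\theta$--manifolds with fixed boundary. Then the Pontryagin--Thom map from $\operatorname{hocolim}_g\mathcal M_g$ to a component of $\Omega^\infty MT\theta$ is a homology isomorphism.
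\end{theorem}

The only feature of admissible structures that we use is that they are zero on $\pi_2$. When $B$ is simply connected and of finite type, the rational cohomology of the target is freely generated by the classes $\pi_!(c)$, for $c$ in a basis of $H^{>4}(B)$.

\begin{lemma}\label{marked}
The homomorphism $R(V_m)\to H^*(B\cD(m))$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $n>m$ and $N=M_n\#g(S^2\times S^2)$. The Gauss map and the orthogonal projection $H_2(N;\Z)\to A_m$ give a map
\[
N\to BSO(4)\times K(A_m,2).
\]
Its image $\Pi\subset\Z/2\oplus A_m$ on $\pi_2$ has index 1 or 2, and is independent of $n$ and $g$. Let $B$ be the homotopy fibre of the map
\[
BSO(4)\times K(A_m,2)\to K\bigl((\Z/2\oplus A_m)/\Pi,\,2\bigr)
\]
inducing the quotient map on $\pi_2$. Then $B$ is simply connected, $H^*(B)=S(V_m)$, and $N$ has a 2--connected lift to $B$.

The groups $H^0(N,\partial N)$ and $H^1(N,\partial N)$ vanish with all coefficients. So the space of maps $N\to K(A_m,2)$ relative to the boundary is homotopy discrete, and the space of lifts to $B$ of each of them is empty or contractible. Hence the space of $\theta$--structures is homotopy discrete, and a component is determined by its homomorphism $H_2(N;\Z)\to A_m$. The stabilizer of the orthogonal projection is $\Diff(N;m)$. Theorem \ref{grw} now says that, for each $n>m$, evaluation of characteristic classes is an isomorphism
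\[
\colim_gH_*\bigl(B\Diff(M_n\#g(S^2\times S^2);m)\bigr)\cong R(V_m)^*.
\]

By (W1), $M_n\#g(S^2\times S^2)$ embeds in $M_{n+g+1}$ relative to $M_n$, and this does not change the characteristic classes. So every element of $R(V_m)^*$ is realized in some $B\Diff(M_{n'};m)$. Likewise a homology class of $B\Diff(M_n;m)$ that maps to zero in $R(V_m)^*$ dies in some $B\Diff(M_{n'};m)$.
\end{proof}

\begin{proposition}\label{invariants}
Restriction to the fibre in \eqref{fibration} induces an isomorphism $\bar R(V_m)\cong H^*(F)^{G(m)}$.
\end{proposition}

\begin{proof}
Write $I=H^*(F)^{G(m)}$, $P=H^*(G(m))=\Q[\sigma_1,\sigma_2,\dots]$ and $R=R(V_m)$. By Lemma \ref{F-tame} and the dual of Proposition \ref{tame}$(iii)$, the Serre spectral sequence has
\[
E_2=P\otimes I.
\]
It converges to $R$ by Lemma \ref{marked}. The class $\sigma_i$ maps to a nonzero multiple of $\kappa(L_{i+1})$, so $R$ is a free $P$--module and $R/P^{>0}R=\bar R(V_m)$.

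We show by induction on $q$ that $I^q$ consists of permanent cycles. Suppose this holds below $q$, so that all differentials vanish on the rows below $q$. Lift a basis of $I^{<q}$ to classes $y_\alpha\in R$. These are linearly independent modulo $P^{>0}R$, as one sees by restricting to $F$. Since $R$ is free, they are linearly independent over $P$.

Suppose that $d_rz=\sum a_\alpha\otimes y_\alpha\neq0$ for some $z\in I^q$, with $a_\alpha\in P^r$. Then $\sum a_\alpha y_\alpha\in R^{q+1}$ has filtration greater than $r$. It is therefore a $P$--linear combination of $y_\beta$'s of degree less than $q-r+1$, which contradicts independence.

So the spectral sequence degenerates, and $R/P^{>0}R\cong I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
By Lemma \ref{regular}, the map that $\Phi$ induces on $G(m)$--coinvariants is dual to the isomorphism of Proposition \ref{invariants}. The kernel and cokernel of $\Phi$ are tame. By Proposition \ref{tame}$(ii)$ their $G(m)$--coinvariants vanish for every $m$, so they are zero by Proposition \ref{tame}$(i)$.
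\end{proof}

\section{The proof of Theorem \ref{main}}\label{homotopy-section}

For a simply connected cocommutative differential graded coalgebra $D$, let $\cL(D)$ be Quillen's construction. It is the free graded Lie algebra on the desuspension of the reduced part of $D$, with differential given by the coproduct and the differential of $D$. This functor preserves quasi-isomorphisms and filtered colimits, and for finite type $D$ its homology is dual to the Harrison homology of $D^*$. See \cite{Qu} and \cite[\S\S22, 24]{FHT}.

The simply connected space $F$ has a minimal Lie model. It is free on the desuspended reduced homology of $F$, and the quadratic part of its differential is given by the coproduct. Filtering by bracket length and using Theorem \ref{homology}, we obtain a spectral sequence of Lie algebras
\begin{equation}\label{quillen}
E^2=H_*(\cL(C))\Longrightarrow\pi_*(\Omega F)\otimes\Q.
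\end{equation}
The filtration is finite in each degree. The spectral sequence is $G$--equivariant, because self-maps of $F$ are represented by maps of the model. Write $E^r_{k,\ell}$ for the part of degree $k$ and bracket length $\ell$; then $d^r$ maps $E^r_{k,\ell}$ to $E^r_{k-1,\ell+r}$. We call $k+\ell$ the \emph{internal degree}. It is the grading inherited from $C$.

The $E^2$ term is computed by the following theorem.

\begin{theorem}[\cite{KR3}; see also \cite{FNW}]\label{koszul}
Fix $w$. If $U$ is hyperbolic of sufficiently large dimension, then $\cE(U)$ is Koszul in weight $w$. That is, the part of $H_*(\cL(\cE(U)^*))$ of internal degree $2w$ is concentrated in bracket length $w$.
\end{theorem}

To compare notation, note that by the proof of Lemma \ref{presentation} with $p$ omitted, $\cE(U)$ is presented by the symbols $\kappa(e^jx_1\cdots x_s)$ of positive degree and the relations \eqref{R1} and \eqref{R2}. It is thus the realization of the algebra object $E_n$ of \cite[\S4]{KR3} for $n=2$. The Koszulness of $E_n$, for either parity of $n$, is the form in which Theorem A of that paper is proved. Realization preserves Koszulness in a range by \cite[Lemma 4.19]{KR3}.

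\begin{lemma}\label{E2}
There is an exact sequence of bigraded $G$--modules
\[
0\to\bigoplus_{i\geq1}\Q\upsilon_i\to E^2\to\fg(V)\oplus V\to0.
\]
Here $\fg_k(V)$ has bidegree $(k,k)$, the summand $V$ has bidegree $(1,1)$, and $\upsilon_i$ is an invariant class of bidegree $(4i-2,2)$.
\end{lemma}

\begin{proof}
The degree 2 part of $\cE(U)^*$ is $S^3U$. Equation \eqref{IH} says that its degree 4 part is the kernel of the associator. The part of $H_*(\cL(\cE(U)^*))$ of bracket length $w$ and internal degree $2w$ is therefore $\fg_w(U)$. The hyperbolic subspaces of $V$ are cofinal among its finite dimensional nondegenerate subspaces, and Harrison homology takes tensor products to direct sums. So Theorem \ref{koszul} and Lemma \ref{presentation} give
\[
H_*(\cL(C'))=\fg(V)\oplus V.
\]

Give $\tau_i$ internal degree $4i$. By Lemma \ref{regular}, $E^2\cong H_*(\cL(K))$, compatibly with internal degree. The extensions $\cP(V_n)\to\mathcal K(V_n)\to\bigwedge[\tau_1,\tau_2,\dots]$ have natural long exact sequences in Harrison homology. Dualizing and taking the colimit gives
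\[
\cdots\to\bigoplus_i\Q\upsilon_i\to E^2\to H_*(\cL(C'))\xrightarrow{\ \partial\ }\bigoplus_i\Q\upsilon_i\to\cdots,
\]
where $\upsilon_i$ is dual to $\tau_i$ and has degree $4i-2$ and internal degree $4i$. A class hitting $\upsilon_i$ would have degree $4i-1$ and internal degree $4i$. There is no such class, so $\partial=0$.
\end{proof}

\begin{lemma}\label{nonzero}
Each $\fg_k(V)$ is infinite dimensional. For odd $k$, the module $E^2_{k,k}$ has no nonzero $G$--invariants.
\end{lemma}

\begin{proof}
If $k$ is odd, an element of $E^2_{k,k}$ built from $V_n$ is negated by the element of $G$ that is $-1$ on $A_n$ and $1$ on its orthogonal complement. This proves the second statement.

For the first, put $V$ in degree 1. Each $\alpha\in S^3V$ defines a derivation $D_\alpha$ of $\LL(V)$, sending $v$ to the contraction of $\alpha$ with $v$, regarded as a sum of brackets. The value $[D_\alpha,D_\beta](v)$ is obtained from $\alpha\bullet\beta+\beta\bullet\alpha$ by contracting one factor with $v$ and bracketing the other three. On the kernel of the associator this tensor is fully symmetric, and the result is zero by the Jacobi identity. So $\alpha\mapsto D_\alpha$ extends to a Lie homomorphism on $\fg(V)$.

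Choose mutually orthogonal hyperbolic pairs $(a_j,b_j)$ for $0\leq j\leq k$, and independent vectors $x_1,\dots,x_k$ in an isotropic subspace orthogonal to them. Let $D_j$ correspond to the symmetrization of $b_{j-1}\otimes x_j\otimes a_j$. It sends $a_{j-1}$ to a nonzero multiple of $[x_j,a_j]$, and kills the other $a_i$ and all the $x_i$. Hence $[D_k,[\dots,[D_2,D_1]]]$ sends $a_0$ to a nonzero multiple of $[x_1,[x_2,\dots,[x_k,a_k]]]$. Letting $x_1$ vary gives infinitely many independent elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The groups $E^2_{k,\ell}$ vanish for $\ell>k$, so all differentials vanish on $E^r_{k,k}$. By Lemma \ref{E2}, the only other possible differentials send some $\upsilon_i$ into $E^r_{4i-3,4i-3}=E^2_{4i-3,4i-3}$. Such a value is $G$--invariant, and so is zero by Lemma \ref{nonzero}. Thus \eqref{quillen} degenerates.

This proves $(i)$ and $(ii)$. The last step of the filtration in degree $k$ is $E^2_{k,k}$, and it is spanned by the $k$--fold brackets of classes of degree 1. For $k\geq3$ it equals $\fg_k(V)$. This gives the statement about Samelson products, and also $(iii)$ for $k\geq6$.

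For $k=2$ we have $\pi_2\cD\otimes\Q=\Sym^2(C_2)/C_4$, while $\fg_2(V)=\Sym^2(C_2)/C_4'$. The kernel $C_4'/C_4$ of the projection is one dimensional and is detected by $\kappa(L_2)$. By \eqref{evaluate},
\[
45\,\kappa(L_2)=7\,\mathbf e\cdot\mathbf e-\mathbf p\cdot\mathbf p.
\]
The right side defines a $G$--invariant functional on all of $\Sym^2(C_2)$, which vanishes on $C_4$. It splits off the kernel, so $\pi_2\cD\otimes\Q\cong\fg_2(V)\oplus\Q$. The final assertion of the theorem is Lemma \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
The isomorphism $\pi_1\cD\otimes\Q\cong H_2(F)\cong C_2$ is given by evaluating the classes $\kappa(xyz)$ and $\kappa(px)$. For a bundle over $S^2$ we have $p=p_1(E)$, since $S^2$ is stably parallelizable. This proves $(i)$.

Rationally, the image of $\pi_k\Diff(M)$ lies in the $G(0)$--invariants. These inject into the coinvariants by Proposition \ref{tame}. By Theorem \ref{main}, $\pi_k\cD\otimes\Q$ has a finite filtration by subquotients of tensor powers of $V$. Each $(V^{\otimes j})_{G(0)}$ is finite dimensional, by the first fundamental theorem of invariant theory. Exactness of coinvariants gives $(ii)$.

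When $M=D^4$ we have $G(0)=G$, and $(iii)$ follows from Lemma \ref{nonzero}.
\end{proof}

\section{More boundary components}\label{boundary-section}

The stable mapping class group for $\CPCPB$ does not depend on the number of boundary spheres \cite{Gi}. The higher homotopy groups do, in a way that is easy to describe. Let $M'$ be obtained from $M$ by removing $r$ open discs, and stabilize it along $\partial M$. Every manifold considered in \cite{Gi} with nonempty boundary has this form.

\begin{proposition}
For $k\geq1$ the map $\pi_k\cD(M')\to\pi_k\cD(M)$ is surjective. As a vector space, its rational kernel is
\[
\bigoplus_{j=0}^{r-1}\Bigl(\LL(V\oplus\Q^j)_k\oplus\bigl(\pi_{k+1}SO(4)\otimes\Q\bigr)\Bigr),
\]
where $V$ has degree 1 and $\Q^j$ has degree 2.
\end{proposition}

\begin{proof}
Let $FC_r(M_n)$ be the space of configurations of $r$ ordered points with oriented frames. There is a fibration sequence
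\[
\Diff(M_n')\to\Diff(M_n)\to FC_r(M_n).
\]
The second map is null-homotopic, since the points can be moved into a collar of the boundary. This gives surjectivity, with kernel $\colim_n\pi_{k+1}FC_r(M_n)$.

The maps $FC_{j+1}(M_n)\to FC_j(M_n)$ have sections up to homotopy, given by adding a point near the boundary. The fibre is the frame bundle of $M_n$ minus $j$ points. That manifold is homotopy equivalent to a wedge of $\dim V_n$ two-spheres and $j$ three-spheres. Its rational homotopy Lie algebra is $\LL(V_n\oplus\Q^j)$, and its frame bundle is rationally trivial because $H^4=0$. The resulting short exact sequences are natural in $n$, and we pass to the colimit.
\end{proof}

In particular each additional boundary sphere contributes one more copy of $V$ to $\pi_1\cD\otimes\Q$.

\end{document}
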